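# Twirled Geodesic QITE (TGQ) and its convergence from locally accurate states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Imaginary Time Evolution (QITE) prepares ground states with local unitaries found by tomography. Adaptive time Compressed QITE (ACQ) reduces the number of tomography rounds with a line search, but it has no convergence guarantee, and its fidelity saturates at fixed domain size. Double Bracket QITE and eigenstate filtering have guarantees, but their cost grows with the inverse initial overlap, which is typically exponential in the number of qubits $N$. In this work we introduce Twirled Geodesic QITE (TGQ), in which real-time evolution for a random duration determines both the direction and the length of local geodesic steps. We prove convergence for every finite-range spin Hamiltonian with a unique gapped ground state, in any dimension. The initial state may be any shallow-circuit state whose error per site is below a threshold independent of $N$. Global infidelity $\varepsilon$ is reached in $O(\log\log(N/\varepsilon))$ steps. A coherent version uses no measurements, has depth $\mathrm{polylog}(N/\varepsilon)$, and has $N\,\mathrm{polylog}(N/\varepsilon)$ gates. Neither a gapped path nor weak coupling is assumed. On instances below the threshold, ideal ACQ needs $\Omega(\log(N/\varepsilon))$ steps and Double Bracket QITE needs $e^{\Omega(N)}$ reflections. All results are analytical.

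## 1 Introduction

Most quantum simulations of materials and molecules begin by preparing a ground state. The task is hard in the worst case [1], so efficient algorithms rely on extra input, such as a state with large overlap, a gapped adiabatic path, or weak interactions. Mean-field theory and shallow variational circuits supply something different: a state that is accurate on each small region, but whose global overlap decays exponentially with system size.

This paper concerns Imaginary Time Evolution (ITE) methods, and in particular the ACQ algorithm of Acevedo et al. [2]. We show that the geodesic picture behind ACQ leads to an algorithm for which local accuracy is provably enough.

The rest of Section 1 reviews ITE and its implementations. Section 2 identifies a limitation of the line search and introduces a local error measure. The algorithm is defined in Section 3, its guarantees are stated in Section 4, and Section 5 concludes. The main proofs are in the appendices.

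### 1.1 Imaginary Time Evolution

Consider $N$ qubits on a box in $\mathbb Z^d$, with open or periodic boundaries and the maximum-norm distance. Write $X^{+r}$ for the set of sites within distance $r$ of a set $X$. The Hamiltonian is

$$H=\sum_x h_x,\qquad \|h_x\|\le 1,\qquad \operatorname{supp}h_x\subseteq\{x\}^{+K}. \tag{1}$$

It has a unique ground state $|E_0\rangle$, and a lower bound $\Delta\in(0,1]$ on its gap is known. The constants $C,c$, and those implicit in $O(\cdot)$ and $\mathrm{poly}(\cdot)$, depend only on $d$ and $K$. For vectors and operators, $O(\cdot)$ denotes a norm bound.

The normalized state $|\psi(\tau)\rangle\propto e^{-\tau H}|\psi_0\rangle$ converges to $|E_0\rangle$ whenever $F_0=|\langle E_0|\psi_0\rangle|^2>0$. It obeys the double-bracket equation [3]

$$\partial_\tau|\psi\rangle=\big[\,|\psi\rangle\langle\psi|,H\,\big]|\psi\rangle. \tag{2}$$

### 1.2 Quantum Imaginary Time Evolution

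Motta et al. [4] replace each factor $e^{-\Delta\tau h_x}$ by a unitary on a domain of $D$ qubits, determined by tomography. If the states along the evolution have bounded correlation length, a global approximation has quasi-polynomial cost. This assumption concerns the whole trajectory and has to be made separately from the gap assumption.

### 1.3 QITE optimizations and related methods

Successive QITE unitaries can be merged to reduce depth [5]. ACQ [2] combines merging with a line search, following one generator until the energy stops decreasing. Its simulations show fewer tomography rounds than QITE at comparable fidelity. At fixed $D$, that fidelity deteriorates as $N$ grows.

Double Bracket QITE (DB-QITE) [3] implements Eq. (2) without measurements, at depth $O(3^k)$ for $k$ steps. A conjugate-gradient version [6] converges faster per step but retains exponential depth. A probabilistic version [7] has linear depth and uses post-selection. Multi-copy protocols [8] trade depth for width. Arulandu, Martyn and Chuang [9] show that real-time evolution for a random duration, called *temporal twirling*, reduces the global trace distance to the ground state from $\epsilon$ to $O(\epsilon^2)$. Random evolution times were used earlier in [10].

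Eigenstate filtering [11], now with optimal query complexity [12,13], has cost proportional to $F_0^{-1/2}$. Adiabatic methods avoid this factor when a uniformly gapped path is supplied [14]. Dissipative methods provably avoid it for classes such as weakly interacting systems [15,16]. To our knowledge, none of these methods has an efficiency guarantee based only on the gap and on local accuracy of the initial state.

## 2 Geometric Background and Motivation

For $|v\rangle\perp|0\rangle$, the curve $\exp\big[s(|v\rangle\langle0|-|0\rangle\langle v|)\big]|0\rangle$ is a Fubini–Study geodesic of speed $\|v\|$. When $H$ has only two distinct eigenvalues, ITE follows such a geodesic [17,2], so one step of the right length reaches the ground space. ACQ applies this picture to general spectra.

### 2.1 The limit of a single time step

Near the ground state, a step of duration $\tau$ along the ITE direction multiplies the amplitude of $|E_k\rangle$ by approximately $1-\tau(E_k-E_0)$. No single $\tau$ cancels two different excitation energies. The resulting zigzag is well known for steepest descent [18]. Appendix C establishes it for ACQ without linearization.

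**Proposition 1.** *For even $N$ and $0<\alpha<1$, there are an on-site Hamiltonian of the form (1), with gap $1/2$, and a product initial state with single-site infidelities at most $\alpha^2$, such that:*

1. *$F_0\le e^{-N\alpha^2/8}$.*
2. *ACQ with exact single-qubit generators and exact line search needs at least $\log_{25}\!\big(N\alpha^2/(16\varepsilon)\big)$ steps to reach infidelity $\varepsilon\le1/2$.*

There is no truncation error in this example. The obstacle is the shared time step.

### 2.2 Distinguishing states locally

At large $N$, the Fubini–Study distance to the ground state is close to $\pi/2$ even for a good initial state. A local measure is more informative.

Let $U$ be a circuit on the system and possibly on ancillas, each ancilla being assigned to a lattice site. In the frame of $U$, the prepared state is $|0\rangle$ and the target is

$$|\Phi\rangle=U^\dagger\big(|E_0\rangle\otimes|0\rangle_{\rm anc}\big).$$

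Let $P_X$ project all qubits at the sites of $X$ onto zero, and put $Q_X=1-P_X$. The *local error* is

$$\eta(U)=\max_x\|Q_{\{x\}}\Phi\|.$$

Since $Q_X\le\sum_{x\in X}Q_{\{x\}}$, the fidelity $F(U)=|\langle0|\Phi\rangle|^2$ and the errors on larger regions satisfy

$$\|Q_X\Phi\|^2\le|X|\,\eta(U)^2,\qquad 1-F(U)\le N\eta(U)^2. \tag{3}$$

For a product state, $\eta(U)^2$ is the largest single-site infidelity. For a nearest-neighbour circuit of depth $R$, it is at most the largest trace distance between the prepared and target states on a ball of radius $R$.

### 2.3 Dependence on the Locality Parameter $D$

The domain size must account for the spreading of operators under both $U$ and $H$.

We say that $U$ has *reach* $R$ if, for every operator $O$ supported on $X$ and every $Y\supseteq X^{+R}$, deleting the gates not contained in $Y$ leaves $UOU^\dagger$ and $U^\dagger OU$ unchanged. Both operators are then supported on $X^{+R}$. Reaches add under composition. A layer of subcircuits on disjoint sets of diameter at most $R$ has reach $R$, and so does a nearest-neighbour circuit of depth $R$.

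To include ancillas, put $H'=H+\sum_xQ_x^{\rm anc}$, where $1-Q_x^{\rm anc}$ projects the ancillas at $x$ onto zero. This Hamiltonian has the unique ground state $|E_0\rangle\otimes|0\rangle_{\rm anc}$ and gap at least $\Delta$.

Let $H'_Y$ contain the terms supported in $Y\supseteq X^{+r}$. For $O$ supported on $X$, the Lieb–Robinson bound [19] gives

$$\|e^{iH't}Oe^{-iH't}-e^{iH'_Yt}Oe^{-iH'_Yt}\|\le C|X|\,\|O\|\,e^{C|t|-cr}. \tag{4}$$

The constants do not depend on the number of qubits per site.

## 3 Twirled Geodesic QITE (TGQ)

### 3.1 Motivation

Suppose first that $|\Phi\rangle=\cos\theta|0\rangle+\sin\theta|\chi\rangle$, with $|\chi\rangle\perp|0\rangle$ and $\theta$ small, and let $\rho=|\Phi\rangle\langle\Phi|$. The flattened Hamiltonian $1-\rho$ has two eigenvalues. Its generator in Eq. (2) is

$$[\rho,|0\rangle\langle0|]=\sin\theta\cos\theta\,\big(|\chi\rangle\langle0|-|0\rangle\langle\chi|\big).$$

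Following this generator for unit time leaves an error $O(\theta^3)$. In effect, each excitation receives its own time step $1/(E_k-E_0)$. Although $\rho$ is unknown, twirling the current state approximates it to $O(\theta^2)$ [9]. This suggests an iteration that squares the error.

In a large system $\theta$ is not small, so the argument must be made on patches. This requires three facts. Twirling must be accurate on a patch even when the global overlap vanishes. The error must be removable by a unitary on the patch, despite entanglement with its exterior. An error seen by several patches must be removed exactly once. Appendices A and B establish these facts from the gap.

Several ingredients have precedents. Time filters for gapped systems follow Hastings [20]. Iterating local rotations on growing length scales is familiar from Kolmogorov–Arnold–Moser theory and from stability proofs for gapped phases [21]. Recursive use of a preparation circuit and its inverse appears in fixed-point search [22] and DB-QITE [3]. Newton steps give doubly logarithmic iteration counts for unstructured search in [23].

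### 3.2 The Proposal

One step takes a circuit $U$, a bound $\eta\ge\eta(U)$, and an integer length $\ell$.

**Cells and patches.** Cut each lattice direction into intervals with lengths in $[\ell,2\ell)$, leaving a direction uncut if it is shorter than $\ell$. Number the resulting cells $X_1,X_2,\dots$, and write $i\sim j$ if two cells coincide or touch, including at corners. Define

$$B_j=\bigcup_{i\sim j}X_i,\qquad \bar B_j=\bigcup_{i\sim j}B_i.$$

Then $X_j^{+\ell}\subseteq B_j$ and $B_j^{+\ell}\subseteq\bar B_j$. The domain size is $D=|B_j|\le(6\ell)^d$, and $|\bar B_j|\le(10\ell)^d$. Put

$$Q_j=Q_{X_j},\qquad M_j=Q_j\prod_{i\sim j,\ i<j}P_{X_i}.$$

The projector $M_j$ selects configurations in which cell $j$ is excited and no earlier neighbour is. It prevents double counting.

**Twirling.** Let $m=\lceil4\log_2(1/\eta)\rceil$ and

$$t=\frac2\Delta\sum_{i=1}^m u_i,\qquad V(t)=U^\dagger e^{-iH't}U, \tag{5}$$

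where the $u_i$ are independent and uniform on $[-1,1]$. Let $\rho_j$ be the reduced state on $B_j$ of $\mathbb E\big[V(t)|0\rangle\langle0|V(t)^\dagger\big]$.

**Geodesic update.** On $B_j$, define

$$|v_j\rangle=M_j\rho_j|0\rangle,\qquad A_j=|v_j\rangle\langle0|-|0\rangle\langle v_j|.$$

The ideal gate is $e^{A_j}$. It suffices to implement a unitary $G_j$ on $B_j$, and on its own fresh ancillas located in $\bar B_j$, such that

$$G_j=1+A_j\otimes|0\rangle\langle0|_{\rm fresh}+O(\ell^d\eta^2). \tag{6}$$

Appendix D gives two implementations. The *hybrid* one estimates $\rho_j$ by tomography and adds no ancillas to $U$. The *coherent* one uses local copies of the register and no measurements.

Each $\bar B_j$ meets at most $9^d$ of the sets $\bar B_i$, itself included. Greedy colouring therefore arranges the gates in at most $9^d$ layers, with disjoint sets $\bar B_j$ in each layer. If $G$ is the product of these layers, the updated circuit is $UG$. The new gates act before the old circuit.

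**Schedule.** Let $U_0$ be a nearest-neighbour circuit of depth $R_0$ on the system, and put $L=R_0+1/\Delta$. With constants $c_0,C_1,C_2$ fixed in the appendices, set

$$\eta_0=c_0L^{-10d},\quad \ell_0=\lceil C_1L\ln(1/\eta_0)\rceil,\qquad \eta_{n+1}=\eta_n^{3/2},\quad \ell_{n+1}=C_2\ell_n. \tag{7}$$

> **Input:** $H$, $\Delta$, $U_0$, and a target infidelity $\varepsilon\le1/3$.
>
> 1. Set $n=0$.
> 2. While $N\eta_n^2>\varepsilon$:
>    - Form the cells and patches of scale $\ell_n$.
>    - Construct the gates $G_j$ from $(U_n,\eta_n,\ell_n)$.
>    - Set $U_{n+1}=U_nG$ and increase $n$ by one.
> 3. **Return** $U_n$.

*Table 1. Pseudocode for TGQ.*

## 4 Results

### 4.1 Performance comparison with QITE and ACQ

**Theorem 1.** *There are constants $c_0,C_1,C_2>0$, depending only on $d$ and $K$, with the following property. Let $H$ satisfy (1) and have a unique ground state with gap at least $\Delta$. If*

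$$\eta(U_0)\le c_0\,(R_0+1/\Delta)^{-10d}, \tag{8}$$

*then TGQ, with gates satisfying (6), obeys*

$$\eta(U_n)\le\eta_0^{(3/2)^n},\qquad 1-F(U_n)\le N\eta_0^{\,2(3/2)^n}.$$

*It reaches infidelity at most $\varepsilon$ within $\lceil\log_{3/2}\ln(N/\varepsilon)\rceil$ steps.*

The proof is in Appendix B. Unlike the QITE guarantee, the theorem makes no assumption about intermediate states. The schedule (7) also specifies how to enlarge the domain so that the fidelity does not saturate.

The instances of Proposition 1 satisfy (8) when $\alpha$ is a sufficiently small constant. On them, the number of steps falls from $\Omega(\log(N/\varepsilon))$ for ideal ACQ to $O(\log\log(N/\varepsilon))$ for TGQ. A TGQ step is more expensive than an ACQ step, so the total cost is considered next.

### 4.2 Resource cost analysis

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) Coherent TGQ is a unitary circuit of geometrically local one- and two-qubit gates that prepares $|E_0\rangle\otimes|0\rangle_{\rm anc}$ with infidelity at most $\varepsilon$. Its depth, gates per site, and ancillas per site are all*

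$$\mathrm{poly}\big(R_0,\ 1/\Delta,\ \log(N/\varepsilon)\big).$$

*The circuit is constructed explicitly from $H,\Delta,U_0,\varepsilon$, without measurements or knowledge of $E_0$.*

*(b) Hybrid TGQ reaches the same infidelity with probability at least $0.99$. It uses at most $\lceil\log_{3/2}\ln(N/\varepsilon)\rceil$ tomography rounds, domains of size $D=\mathrm{poly}(R_0,1/\Delta,\log(N/\varepsilon))$, and total cost $2^{O(D)}\mathrm{poly}(N,R_0,1/\Delta,1/\varepsilon)$.*

The proof is in Appendix D. As in DB-QITE, the coherent cost grows exponentially with the number of steps. Here there are only $O(\log\log(N/\varepsilon))$ steps, so this growth is polylogarithmic.

### 4.3 Comparison with DB-QITE and filtering

Once their recursions are expanded, DB-QITE and its conjugate-gradient version act on $|\psi_0\rangle$ by evolutions $e^{-itH}$ and partial reflections $e^{i\theta|\psi_0\rangle\langle\psi_0|}$. The usual argument for amplitude amplification applies. An evolution preserves $|\langle E_0|\psi\rangle|$, and a reflection changes it by at most $2\sqrt{F_0}$. After $k$ reflections, for any step sizes,

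$$F\le(2k+1)^2F_0.$$

Similarly, post-selecting a contraction $f(H)$ to obtain fidelity $F$ succeeds with probability at most $F_0/F$. On the instances of Proposition 1, all these methods therefore have exponential cost.

| Method | Cost of global ground-state preparation |
|---|---|
| QITE [4] | Quasi-polynomial, assuming bounded correlation length along the trajectory |
| ACQ [2] | No general guarantee |
| DB-QITE and variants [3,6,7] | $e^{\Omega(N)}$ on the instances of Proposition 1 |
| Optimal filtering [11–13] | Proportional to $F_0^{-1/2}$, which can be $e^{\Omega(N)}$ |
| Coherent TGQ | $N\,\mathrm{polylog}(N/\varepsilon)$ gates |

*Table 2. Comparison under condition (8), for fixed $R_0$ and $\Delta$.*

TGQ does not conflict with the black-box optimality of filtering, because it uses the spatial structure of $H$ and $U_0$.

### 4.4 Range of validity

Condition (8) concerns the ground state. It does not require $H$ to be close to a solvable Hamiltonian, or a gapped path to $H$ to be known.

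For a simple example, take the open Ising chain $H=\frac12\big(\sum_j\sigma_j^x+\lambda\sum_j\sigma_j^z\sigma_{j+1}^z\big)$ with $|\lambda|\le1/2$. Its free-fermion solution [24] gives a gap of at least $1-|\lambda|$. Resetting one spin of the ground state to $|-\rangle$ lowers the field energy by that spin's infidelity with $|-\rangle$. It raises the bond energy by at most $|\lambda|$. Since the total energy cannot decrease, the initial state $|-\rangle^{\otimes N}$ has $\eta(U_0)^2\le|\lambda|$. Thus (8) holds for all $N$ when $|\lambda|$ is small enough.

Uniqueness of the ground state can be relaxed.

**Corollary 1.** *Let $\Pi$ project onto the spectrum of $H$ in $[E_0,E_0+\gamma]$, and let the remaining spectrum lie at or above $E_0+\Delta$. Suppose a unit vector $\Omega$ in the range of $\Pi$ satisfies*

$$\|\Pi O\Omega-\langle\Omega|O|\Omega\rangle\Omega\|\le\gamma\|O\|$$

*for every $O$ whose support has diameter at most $10\ell_n$. If $\gamma\le\eta_n^4/\ell_n$, then Theorems 1 and 2 hold through step $n$ with $\Omega$ as the target.*

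These are the conditions expected of a symmetry-broken state in an ordered phase. We do not verify them for a specific model.

The threshold (8) is small, and its constants and exponent have not been optimized. We make no claim that TGQ outperforms ACQ at the system sizes simulated in [2]. For gapless models, including the Heisenberg chain, the threshold shrinks with $N$. When a gapped path is known or interactions are weak, the methods of [14–16] are already efficient. Some hypothesis beyond the gap is expected to be necessary, since for $d\ge2$ gapped classical Hamiltonians can encode unique satisfiability [25].

## 5 Conclusions

TGQ replaces the line search of ACQ by local geodesic steps determined through temporal twirling. For any finite-range Hamiltonian with a unique gapped ground state, it converts a sufficiently small constant error per site into an arbitrarily small global error. The number of steps is doubly logarithmic, and the coherent gate count is linear in $N$ up to polylogarithmic factors. A shallow variational circuit that meets (8) can therefore be completed to a globally accurate preparation, however small its initial overlap.

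Improving the threshold and extending the method to topologically ordered initial states remain open.

## Appendix A. Local properties of the twirled state

Call $(U,\eta,\ell)$ *admissible* if $U$ has reach $R$, $\eta(U)\le\eta$, and

$$\ell\ge C_1\big(R+\Delta^{-1}\ln(1/\eta)\big),\qquad \beta:=(10\ell)^{d/2}\eta\le\tfrac12.$$

Fix such a triple. By (3), $\|Q_X\Phi\|\le\beta$ whenever $X\subseteq\bar B_j$. Define

$$\xi=\ell^{(d+1)/3}\beta^{5/3},\qquad\text{so that}\qquad \beta^2\le\xi\le C\ell^{3d/2}\eta^{5/3}. \tag{9}$$

The time in (5) satisfies $|t|\le T:=2m/\Delta\le15\ell/C_1$. It also satisfies

$$|\mathbb E\,e^{i\omega t}|\le2^{-m}\le\eta^4\quad(|\omega|\ge\Delta),\qquad \Pr(|t|\le s)\ge s/T\quad(0\le s\le T). \tag{10}$$

The first bound follows from $\mathbb E\,e^{i\omega t}=[\sin(2\omega/\Delta)/(2\omega/\Delta)]^m$. The second holds because the density is a convolution of symmetric log-concave densities, and hence is nonincreasing in $|t|$.

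Let $X$ be a cell $X_j$ or a patch $B_j$. Let $U_X$ retain the gates of $U$ contained in $X^{+\ell}$, and define

$$V_X(t)=U_X^\dagger e^{-iH'_Yt}U_X,\qquad Y=X^{+(\ell-R)}.$$

For $O$ supported on $X$ with $\|O\|\le1$, apply (4) to $UOU^\dagger$ with $r=\ell-2R$. By the definition of reach, $U$ can then be replaced by $U_X$ in both conjugations. For $|t|\le T$ this gives

$$\|V(t)^\dagger OV(t)-V_X(t)^\dagger OV_X(t)\|\le C\ell^de^{CT-c(\ell-2R)}\le\eta^4. \tag{11}$$

Here $C_1$ is fixed large enough that $2R\le\ell$, $T\le\ell$, the exponent is at most $-c\ell/2$, and the last inequality holds. This is possible because $\ell\ge C_1\ln(1/\eta)$ and $\eta\le1/2$.

Write $\overline O=\mathbb E[V_X(t)^\dagger OV_X(t)]$. This operator is supported on $X^{+\ell}$.

**Lemma 1.** *For such an operator $O$, one has $\overline O\,\Phi=\langle\Phi|O|\Phi\rangle\Phi+O(\eta^4)$.*

*Proof.* Since $\Phi$ is the ground state of $U^\dagger H'U$,

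$$\mathbb E[V(t)^\dagger OV(t)]\Phi=\mathbb E\big[e^{i(U^\dagger H'U-E_0)t}\big]O\Phi.$$

By (10), the averaged exponential is within $\eta^4$ of $|\Phi\rangle\langle\Phi|$. Now use (11). ∎

This is the only place where a spectral property of the target is used.

*Proof of Corollary 1.* Repeat the calculation with target $\Omega$. Treating the target as stationary costs at most $\gamma T$. Replacing the averaged exponential by the projector $U^\dagger(\Pi\otimes|0\rangle\langle0|_{\rm anc})U$ costs at most $\gamma T+\eta^4$. The ancilla-zero block of $UOU^\dagger$ has norm at most one and support of diameter at most $8\ell$. Applying the hypothesis to this block costs a further $\gamma$. The total is $O(\eta^4)$, so Lemma 1 and the arguments below remain valid. ∎

**Lemma 2.** *If $\sigma_j$ is the reduced state of $\Phi$ on $B_j$, then $\|\rho_j-\sigma_j\|_1=O(\beta^2)$.*

*Proof.* Take a Hermitian $O$ on $B_j$ with $\|O\|\le1$, and set $Z=\overline O-\langle\Phi|O|\Phi\rangle$. This Hermitian operator is supported on $\bar B_j$, with $\|Z\|\le2$ and $\|Z\Phi\|=O(\eta^4)$. For $P=P_{\bar B_j}$ and $Q=1-P$, we have $PZP=\langle0|Z|0\rangle P$. Therefore

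$$\langle0|Z|0\rangle\,\|P\Phi\|^2=\langle\Phi-Q\Phi|Z|\Phi-Q\Phi\rangle=\langle Q\Phi|Z|Q\Phi\rangle+O(\eta^4)=O(\beta^2).$$

Since $\|P\Phi\|^2\ge3/4$, Eq. (11) gives

$$\operatorname{tr}[O(\rho_j-\sigma_j)]=\langle0|Z|0\rangle+O(\eta^4)=O(\beta^2).$$

Taking the supremum over $O$ proves the claim. ∎

The next lemma represents the small vector $Q_j\Phi$ by a local operator of small norm.

**Lemma 3.** *There is a projector $\Pi_j$ supported on $B_j$ such that*

$$\|(1-\Pi_j)\Phi\|=O(\beta^2),\qquad \|Q_j\Pi_j\|=O(\xi/\beta).$$

*Proof.* Form $\overline{Q_j}$ with $X=X_j$, and let $\Pi_j$ be its spectral projector for $[0,2\beta^2]$. Since $q=\langle\Phi|Q_j|\Phi\rangle\le\beta^2$, Lemma 1 gives

$$\beta^2\|(1-\Pi_j)\Phi\|\le\|(\overline{Q_j}-q)\Phi\|=O(\eta^4).$$

As $\eta\le\beta$, the first bound follows.

For a unit vector $\phi$ in the range of $\Pi_j$, put $f(t)=\|V(t)^\dagger Q_jV(t)\phi\|$. Because $Q_j$ is a projector, (11) implies

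$$\mathbb E f(t)^2\le2\beta^2+\eta^4\le3\beta^2.$$

Only $O(\ell^d)$ terms of $H'$ meet the support of $UQ_jU^\dagger$. Hence $\|[H',UQ_jU^\dagger]\|\le\kappa:=C\ell^d$, where we take $\kappa\ge1$, and $f$ is $\kappa$-Lipschitz. In particular, $f(t)\ge f(0)/2$ for $|t|\le f(0)/(2\kappa)$. By (10),

$$3\beta^2\ge\frac{f(0)}{2\kappa T}\cdot\frac{f(0)^2}{4}.$$

Thus $\|Q_j\phi\|=f(0)\le(24\kappa T\beta^2)^{1/3}=O(\xi/\beta)$. ∎

**Lemma 4.** *One has $\|A_j\|=O(\beta)$ and $A_j\Phi=M_j\Phi+O(\xi)$. If $i\not\sim j$, then $\|Q_iQ_j\Phi\|=O(\xi)$.*

*Proof.* Put $P=P_{B_j}$ and $Y_j=M_j\Pi_jP$. Since $M_j=M_jQ_j$, Lemma 3 gives

$$M_j\Phi-Y_j\Phi=M_j(1-\Pi_j)\Phi+M_j\Pi_j(1-P)\Phi=O(\xi). \tag{12}$$

Multiply on the right by $\langle\Phi|P$ and trace out the complement of $B_j$. The partial trace does not increase the trace norm, so

$$M_j\sigma_jP=Y_j\sigma_jP+O(\xi)=\langle0|\sigma_j|0\rangle Y_j+O(\xi)=Y_j+O(\xi).$$

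Here we used $Y_j=Y_jP$ and $\langle0|\sigma_j|0\rangle\ge1-\beta^2$. By Lemma 2, $|v_j\rangle\langle0|=M_j\rho_jP=Y_j+O(\xi)$. Together with (12), this yields

$$(|v_j\rangle\langle0|)\Phi=M_j\Phi+O(\xi).$$

Next, $\|M_j\sigma_j\|\le\|M_j\Phi\|\le\beta$, so Lemma 2 gives $\|A_j\|=\|v_j\|=O(\beta)$. Since $\langle v_j|=\langle v_j|M_j$, the remaining term $(|0\rangle\langle v_j|)\Phi$ is $O(\beta^2)$. This proves the claims about $A_j$.

If $i\not\sim j$, then $Q_i$ commutes with $Q_j\Pi_j$. Consequently,

$$\|Q_iQ_j\Phi\|\le\|Q_j\Pi_j\|\,\|Q_i\Phi\|+\|(1-\Pi_j)\Phi\|=O(\xi).\qquad∎$$

## Appendix B. Convergence of TGQ

**Lemma 5.** *For an admissible triple and gates satisfying (6), the circuit $UG$ has reach $(1+10\cdot9^d)\ell$, and*

$$\eta(UG)\le C_3\ell^{3d/2}\eta^{5/3}$$

*for a constant $C_3$.*

*Proof.* Each of the at most $9^d$ layers has reach $10\ell$, and $R\le\ell$. This proves the first claim.

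The new target is $G^\dagger\widetilde\Phi$, where $\widetilde\Phi=\Phi\otimes|0\rangle_{\rm fresh}$. Fix a cell $k$, and let $\widetilde Q_k$ denote $Q_{X_k}$ on the enlarged register. It dominates the projector $Q_{\{x\}}$ of each site in the cell, so it suffices to bound $\|\widetilde Q_kG^\dagger\widetilde\Phi\|$.

Regard each $G_j$ as a block supported on $\bar B_j$. In $G\widetilde Q_kG^\dagger$, the blocks outside the causal cone of $X_k$ cancel. Let $J$ index the remaining blocks and let $G_J$ be their ordered product. Then $|J|=O(1)$, and $J$ contains every $j\sim k$. Expanding this bounded product with (6) and $\|A_j\|=O(\beta)$ gives

$$\|\widetilde Q_kG^\dagger\widetilde\Phi\|=\|\widetilde Q_kG_J^\dagger\widetilde\Phi\|\le\Big\|Q_k\Big(1-\sum_{j\in J}A_j\Big)\Phi\Big\|+O(\beta^2).$$

For $j\not\sim k$, we have $Q_kA_j\Phi=A_jQ_k\Phi=O(\beta^2)$. For $j\sim k$, Lemma 4 replaces $A_j\Phi$ by $M_j\Phi$. Hence

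$$\|\widetilde Q_kG^\dagger\widetilde\Phi\|\le\|\Theta_k\Phi\|+O(\xi),\qquad \Theta_k=Q_k\Big(1-\sum_{j\sim k}M_j\Big).$$

The operator $\Theta_k$ is a function of the commuting projectors $Q_i$ of the cells in $\bar B_k$, and $\|\Theta_k\|\le3^d$. On a joint eigenspace, call cell $i$ excited if $Q_i=1$.

If $k$ is not excited, then $\Theta_k=0$. Suppose that $k$ is excited and that the excited cells are pairwise neighbours. They all neighbour $k$, and $M_j=1$ for exactly one $j\sim k$, namely the earliest excited cell. Again $\Theta_k=0$. Therefore

$$\Theta_k^2\le9^d\sum_{i\not\sim i'}Q_iQ_{i'},$$

where the sum runs over the $O(1)$ non-neighbouring pairs of cells in $\bar B_k$. Lemma 4 gives $\|\Theta_k\Phi\|=O(\xi)$, and (9) completes the proof. ∎

*Proof of Theorem 1.* Choose an integer $C_2\ge C_1(1+10\cdot9^d)+3/2$, and set $a_n=\ell_n^{9d}\eta_n$. Take $c_0\le1/e$. Since $y^{1/10}\ln^{9d}(1/y)$ is bounded on $(0,1)$, Eq. (7) gives

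$$a_0\le CL^{9d}\eta_0^{9/10}=Cc_0^{9/10},\qquad \frac{a_{n+1}}{a_n}=C_2^{9d}\eta_n^{1/2}\le C_2^{9d}c_0^{1/2}.$$

For sufficiently small $c_0$, the sequence $a_n$ is therefore nonincreasing, and for every $n$,

$$(10\ell_n)^{d/2}\eta_n\le\tfrac12,\qquad C_3a_n^{1/6}\le1.$$

The initial triple is admissible by (7) and (8). If the $n$th triple is admissible, Lemma 5 gives

$$\eta(U_{n+1})\le C_3a_n^{1/6}\eta_n^{3/2}\le\eta_{n+1}.$$

The new reach $R_{n+1}$ satisfies

$$C_1\big(R_{n+1}+\Delta^{-1}\ln(1/\eta_{n+1})\big)\le\big(C_1(1+10\cdot9^d)+\tfrac32\big)\ell_n\le\ell_{n+1}.$$

The next triple is thus admissible, which closes the induction. The fidelity bound follows from (3), and the step count follows from $\eta_0^2\le1/e$. ∎

## Appendix C. A lower bound on the number of ACQ steps

*Proof of Proposition 1.* Take $H=\sum_x\omega_x|1\rangle\langle1|_x$, with $\omega_x=1/2$ on half of the sites and $\omega_x=1$ on the rest. On product states

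$$\bigotimes_x\big(\cos(\theta_x/2)|0\rangle+\sin(\theta_x/2)|1\rangle\big),$$

ITE gives $\dot\theta_x=-\omega_x\sin\theta_x$. Single-qubit $\sigma^y$ generators reproduce this velocity exactly. An ACQ step is therefore $\theta_x\mapsto\theta_x-\tau\omega_x\sin\theta_x$, stopped at the first energy minimum.

Give the two groups the angles $a=\arcsin\alpha$ and $b=\arcsin(\alpha/2)$, respectively. The single-site infidelities are at most $\sin^2(a/2)\le\alpha^2$. Since $\sin(a/2)\ge\alpha/2$, the global fidelity satisfies

$$F\le\cos^N(a/2)\le e^{-N\alpha^2/8}. \tag{13}$$

Both angles move at the same speed. After a displacement $s$, the energy derivative is a negative multiple of $\sin(a-s)+2\sin(b-s)$. This expression is positive on $[0,b]$, strictly decreasing on $[b,a]$, and negative at $a$. At the first minimum, the new angles thus have the form

$$a'=\arcsin\alpha',\qquad b'=-\arcsin(\alpha'/2),\qquad a'+|b'|=a-b.$$

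Now $a-b\ge\alpha/2$ and $a'+|b'|\le3\pi\alpha'/4$, so $\alpha'\ge\alpha/5$. The dynamics is symmetric under $b\mapsto-b$, so the argument repeats and gives $\alpha_k\ge5^{-k}\alpha$ after $k$ steps.

By (13), infidelity at most $\varepsilon\le1/2$ requires $N\alpha_k^2/8\le-\ln(1-\varepsilon)\le2\varepsilon$. Hence $25^k\ge N\alpha^2/(16\varepsilon)$. ∎

## Appendix D. Transpilation and Gate Counts

Two standard synthesis results are used. Evolution for time $t$ under a sum of $M$ Pauli strings, of bounded weight and bounded coefficients, can be implemented to error $\delta$ with $\mathrm{poly}(M,|t|,\log(1/\delta))$ gates and work qubits [26]. A phase conditioned on $k$ qubits being zero takes $O(k^2)$ gates and no ancillas [27].

**Lemma 6.** *For an admissible triple with at most $q$ qubits per site, a gate satisfying (6) can be built from 16 truncated copies of $U$ or $U^\dagger$ and $\mathrm{poly}(\ell,q)$ other gates. Its fresh ancillas consist of a copy of the register on $B_j^{+\ell}$ and $\mathrm{poly}(\ell)$ further qubits.*

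*Proof.* Assign each copied qubit to the site of its original, and the other fresh qubits to a site of $X_j$.

*Purifying the twirled state.* Each $u_i$ in (5) can be written as $\sum_{k\ge1}s_{ik}2^{-k}$ with independent uniform signs. Keeping $b$ digits changes $t$ by at most $T2^{-b}$. Since $\|H'_Y\|=O(\ell^d)$, taking $b=O(\log(\ell/\eta))$ changes $V_{B_j}(t)$ by at most $\eta^4$.

Represent the signs by $mb$ qubits prepared in $|+\rangle$. On the copied register, apply $U_{B_j}$, then the sign-controlled evolutions under $H'_Y$, and then $U_{B_j}^\dagger$. Simulate each evolution to error $\eta^4/(mb)$. The ancilla terms of $H'_Y$ commute with its system terms and are implemented as conditional phases.

Call this circuit $W$. It contains two truncated copies of $U$ or $U^\dagger$ and $\mathrm{poly}(\ell,q)$ other gates. By (11), the reduced state $\widetilde\rho$ of $W|0\rangle$ on the copy of $B_j$ satisfies $\|\widetilde\rho-\rho_j\|_1=O(\eta^4)$.

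*Extracting the direction.* Let $S=W^\dagger\,\mathrm{SWAP}\,W$, where the swap exchanges $B_j$ with its copy. This is the standard block encoding of a density matrix [28]:

$$S=S^\dagger=S^{-1},\qquad \langle0|_{\rm fresh}\,S\,|0\rangle_{\rm fresh}=\widetilde\rho.$$

Let $|o\rangle$ be the zero state of $B_j$ and the fresh ancillas. Define

$$|y\rangle=S|o\rangle,\qquad \widetilde M=M_j\otimes|0\rangle\langle0|_{\rm fresh},\qquad |w\rangle=\widetilde M|y\rangle.$$

By Lemma 2, $\langle o|y\rangle=\langle0|\widetilde\rho|0\rangle=1-O(\beta^2)$, so $\|y-o\|=O(\beta)$. Moreover, $w\perp o$ and

$$|w\rangle=|v_j\rangle|0\rangle_{\rm fresh}+O(\eta^4),\qquad \|w\|=O(\beta).$$

*Performing the rotation.* Choose phases $e^{i\varphi_\pm}=(\pm1+i\sqrt{15})/4$, and put $|y_\pm\rangle=e^{i\varphi_\pm\widetilde M}|y\rangle$. Then $y_+-y_-=w/2$ and $\|y_\pm-o\|=O(\beta)$. With $\Gamma_0=1-2|o\rangle\langle o|$, the corresponding reflections are

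$$\Gamma_\pm=1-2|y_\pm\rangle\langle y_\pm|=e^{i\varphi_\pm\widetilde M}S\,\Gamma_0\,S\,e^{-i\varphi_\pm\widetilde M}.$$

Set $G_j=\Gamma_+\Gamma_-$. Then

$$G_j=1+\Gamma_+(\Gamma_--\Gamma_+)=1+\Gamma_+\big(|w\rangle\langle y_+|+|y_-\rangle\langle w|\big).$$

Replacing $y_\pm$ by $o$ and $\Gamma_+$ by $\Gamma_0$ costs $O(\beta^2)$. Since $\Gamma_0w=w$ and $\Gamma_0o=-o$,

$$G_j=1+|w\rangle\langle o|-|o\rangle\langle w|+O(\beta^2),$$

which is (6).

The gate uses $S$ four times, and hence 16 truncated copies of $U$ or $U^\dagger$. The reflection $\Gamma_0$ is a conditional phase. The projector $\widetilde M$ is a difference of two commuting all-zero projectors, so $e^{i\varphi\widetilde M}$ is a product of two conditional phases. ∎

The fresh ancillas need not return exactly to zero. Their residual excitation is included in $\eta(UG)$ and is corrected by later steps. This is why a constant number of calls to $U$ per gate suffices.

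*Proof of Theorem 2(a).* Let $q_n$ be the largest number of qubits at a site, and let $s_n$ be the largest number of elementary gates of $U_n$ touching a site. Initially $q_0=1$ and $s_0\le R_0$. Each site lies in at most $5^d$ sets $\bar B_j$. Lemma 6 therefore gives

$$q_{n+1}\le(1+5^d)q_n+\mathrm{poly}(\ell_n),\qquad s_{n+1}\le(1+16\cdot5^d)s_n+\mathrm{poly}(\ell_n,q_n).$$

Since $\ell_n=C_2^n\ell_0$, solving the first recurrence and then the second yields $q_n,s_n\le C^n\mathrm{poly}(\ell_0)$. By Theorem 1, $C^n=\mathrm{poly}(\log(N/\varepsilon))$ at termination, and by (7), $\ell_0=\mathrm{poly}(L)$.

Each step adds at most $9^d$ layers of disjoint blocks, and each block has at most $(10\ell_n)^ds_n$ gates. Running the blocks of a layer in parallel gives the depth bound. Finally, every two-qubit gate can be routed within its block by $O(\ell_n)$ swaps between neighbouring sites. This is done once, on the finished circuit, and preserves all the bounds. ∎

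*Proof of Theorem 2(b).* In step $k$, repeatedly sample $t$, prepare $V(t)|0\rangle$ to error $\eta_k^2$, and measure every qubit in a random Pauli basis. A given Pauli string on $D$ qubits is measured with probability at least $3^{-D}$. Estimating all strings on $B_j$ to accuracy $2^{-D}\eta_k^2$ determines $\rho_j$ to $O(\eta_k^2)$ in operator norm.

By Hoeffding's inequality and a union bound, $2^{O(D)}\eta_k^{-4}\log(2Nn)$ samples per round suffice for all patches and all $n$ rounds, with probability at least $0.99$. Before termination, $\eta_k^{-4}<(N/\varepsilon)^2$.

The exponential of the estimated $A_j$ satisfies (6), because $\|A_j\|=O(\beta)$. It is a $D$-qubit unitary and can be synthesized within $B_j$ with $2^{O(D)}$ gates [27]. The bound on $D$ follows from $D\le(6\ell_n)^d$, and the number of rounds follows from Theorem 1. ∎
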